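# A short proof of the Young measure identities for fast reaction and forward–backward diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skrzeczkowski proved two pointwise identities for the Young measures of a nonmonotone fast reaction limit and of the viscous regularization of forward–backward diffusion. We give one short proof for both problems, under weaker hypotheses. A one-sided entropy inequality and Rellich's theorem show that an explicit function $H(\lambda,\tau)$ does not depend on $\lambda$. The two identities come from its right derivative in $\tau$ and from its corner at $\tau=\lambda$. The same function gives an explicit description of the Young measure without any nondegeneracy assumption.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^d$ be a bounded domain, $Q=(0,T)\times\Omega$ and $\kappa\in\{0,1\}$. Consider
$$
\varepsilon\,\partial_tu^\varepsilon=v^\varepsilon-F(u^\varepsilon),\qquad 
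\partial_t(u^\varepsilon+\kappa v^\varepsilon)=\Delta v^\varepsilon, \tag{1}
$$
with the Neumann condition for $v^\varepsilon$. For $\kappa=1$ this is the fast reaction system. For $\kappa=0$ it is the viscous regularization of $\partial_tu=\Delta F(u)$. (Display (1.1) of [S] misprints the sign of the reaction terms. The proofs there, and [PS], use the sign above.)

The function $F:\mathbb R\to\mathbb R$ is continuous, with $F(\pm\infty)=\pm\infty$. It is strictly increasing on $I_1=(-\infty,\alpha_+]$, strictly decreasing on $I_2=(\alpha_+,\beta_-)$, and strictly increasing on $I_3=[\beta_-,\infty)$. Put $f_-=F(\beta_-)<f_+=F(\alpha_+)$.

Let $S_i$ be the inverse of $F|_{I_i}$, extended continuously to $\mathbb R$ by constants. Thus $S_2=S_3$ on $(-\infty,f_-]$ and $S_1=S_2$ on $[f_+,\infty)$. We assume that the $S_i$ are differentiable away from $f_\pm$, and write
$$R_i(\tau)=S_i(\tau)+\kappa\tau .$$

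A *solution* is a pair of bounded functions with $u^\varepsilon,\kappa v^\varepsilon\in H^1(0,T;L^2(\Omega))$ and $v^\varepsilon\in L^2(0,T;H^1(\Omega))$ that satisfies (1), the second equation being tested against $H^1(\Omega)$. The initial values of $u^\varepsilon$ and $\kappa v^\varepsilon$ are assumed bounded in $L^\infty(\Omega)$ uniformly in $\varepsilon$.

This includes the solutions considered in [S]. Those are nonnegative, so the values of $F$ on the negative half-line play no role for them. For $\kappa=0$, the function $v^\varepsilon=(1-\varepsilon\Delta)^{-1}F(u^\varepsilon)$ is bounded by the maximum principle.

Let $\mu=\mu_{t,x}$ be the Young measure generated by $u^\varepsilon$ along a sequence $\varepsilon\to0$. This means that $G(u^\varepsilon)\overset{*}{\rightharpoonup}\langle G\rangle:=\int G\,d\mu$ for every bounded continuous $G$. With $F_\#$ denoting push-forward, set
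$$
\nu=F_\#\mu,\qquad \nu_i=F_\#(\mu|_{I_i}),\qquad g_i=\frac{d\nu_i}{d\nu}.
$$
Since $\nu=\sum_i\nu_i$, we may take $g_i\ge0$ and $\sum_i g_i=1$ everywhere.

The following is the main theorem of [S]. Its parts (A) and (B) are the cases $\kappa=1$ and $\kappa=0$.

**Theorem 1.** *For a.e. $(t,x)\in Q$ and $\nu$-a.e. $\lambda$, we have for all $\tau\ne f_\pm$*
$$
\sum_{i=1}^3\big(S_i'(\tau)+\kappa\big)\Big[\mathbf 1_{\lambda>\tau}\,g_i(\lambda)-\nu_i((\tau,\infty))\Big]
+\big(S_1'(\tau)-S_2'(\tau)\big)\big(\nu_1(\mathbb R)-g_1(\lambda)\big)=0. \tag{2}
$$
*If $\lambda\neq f_\pm$, we also have*
$$
\big(1-\nu(\{\lambda\})\big)\sum_{i=1}^3\big(S_i'(\lambda)+\kappa\big)\,g_i(\lambda)=0. \tag{3}
$$

### Previous work

For $\kappa=0$, Plotnikov [P] proved that $v^\varepsilon$ converges strongly and that $\mu$ has at most three atoms, under a nondegeneracy condition on the $S_i$. Perthame and Skrzeczkowski [PS] proved the analogue for $\kappa=1$ through a kinetic formulation. Theorem 1 needs no such condition. It is due to Skrzeczkowski [S], whose proof is the simplest one I know of in the literature.

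That proof first bounds the time derivatives of all smooth entropies in $C(0,T;H^k(\Omega))^*$. It then invokes a compensated compactness result [M, Proposition 1], which rests on a commutator lemma and $BV$ compactness. A change of variables on each branch and a concentration of the test function give (2). A further limit, using continuity of the $S_i'$, gives (3). The estimates and the compactness argument are carried out separately for the two systems.

### What is new

1. **No compensated compactness theorem or dual-space estimate is needed.** Beyond the basic energy bound, we use only the sign of the entropy production. Testing the entropy inequality with $\psi(v^\varepsilon)$ at a frozen time gives a correlation inequality. Replacing $\psi$ by $1-\psi$ makes it an equality.
2. **One elementary formula replaces the change of variables and the two subsequent limits.** Our entropy is essentially the length of a union of two intervals. Both identities follow from its one-sided derivatives with respect to the level.
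3. **Both systems are treated at once, with fewer hypotheses.** We do not need $F$ to be Lipschitz or the $S_i'$ to be continuous. The data need only be bounded, and may depend on $\varepsilon$.

The whole proof, including the a priori estimates, is Section 2. It uses no result from the papers above. Section 3 is a supplement that derives a structure theorem from the same formula.

Several ingredients are borrowed. The entropies $E_\phi$ and Step 1 are standard [NP, P, PS]. Decorrelating entropies from functions of $v^\varepsilon$ is Plotnikov's strategy, and the densities $g_i$ were introduced in [S]. Step-function entropies go back to Kruzhkov [K], and ours are primitives in $\tau$ of the kinetic quantities of [PS]. Testing a time increment with the solution at a frozen time is a device of Alt and Luckhaus [AL].

## 2. Proof of Theorem 1

Constants $C$ do not depend on $\varepsilon$.

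### Step 1. Entropy balance and bounds

In this step we omit the superscript $\varepsilon$. For nondecreasing $\phi\in C^1(\mathbb R)$ let
$$E_\phi=\int_0^u\phi(F(r))\,dr+\kappa\int_0^v\phi(r)\,dr .$$
The chain rule gives $\partial_tE_\phi=\phi(v)\,\partial_t(u+\kappa v)-\big(\phi(v)-\phi(F(u))\big)\partial_tu$. Hence, by (1), for every $\zeta\in H^1(\Omega)\cap L^\infty(\Omega)$,
$$
\frac{d}{dt}\int_\Omega\zeta E_\phi+\int_\Omega\zeta D_\phi=-\int_\Omega\phi(v)\,\nabla v\cdot\nabla\zeta, \tag{4}
$$
where
$$
D_\phi=\phi'(v)|\nabla v|^2+\varepsilon^{-1}\big(v-F(u)\big)\big(\phi(v)-\phi(F(u))\big)\ge0 .
$$

Take $\zeta=1$. Choose $L$ larger than $|f_\pm|$, $|F(0)|$ and all initial values of $|F(u)|$ and $|\kappa v|$. Then $\{|F|\le L\}$ is a compact interval containing $0$. If $\phi$ vanishes exactly on $[-L,L]$, then $E_\phi\ge0$, with equality exactly when $|F(u)|\le L$ and $|\kappa v|\le L$. Since $\int_\Omega E_\phi$ is initially zero and nonincreasing, these bounds persist. So $u$ and $\kappa v$ are uniformly bounded. The choice $\phi(r)=r$ now gives
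$$
\|\nabla v\|_{L^2(Q)}\le C,\qquad \|v-F(u)\|_{L^2(Q)}\le C\sqrt\varepsilon. \tag{5}
$$

### Step 2. Decorrelation

Fix $\tau\in\mathbb R$. Let $\ell_\tau(u)$ be the length of the set $\{r\le u: F(r)>\tau\}$, and put
$$
\eta_\tau(u)=\ell_\tau(u)+\kappa\,(F(u)-\tau)^+,\qquad 
b^\varepsilon=\ell_\tau(u^\varepsilon)+\kappa\,(v^\varepsilon-\tau)^+ .
$$
Take $\zeta\ge0$ in (4), drop $D_\phi$, and integrate over $(t,t+s)\subset(0,T)$. Let $\phi\to\mathbf 1_{(\tau,\infty)}$ pointwise, with $0\le\phi\le1$. Then $E_\phi$ converges boundedly to $b^\varepsilon$ minus a constant. By (5) and the Cauchy–Schwarz inequality,
$$
\int_\Omega\big(b^\varepsilon(t+s)-b^\varepsilon(t)\big)\,\zeta\le C\sqrt s\,\|\nabla\zeta\|_{L^2(\Omega)} . \tag{6}
$$

Fix $0\le\chi\in C_c^\infty(Q)$ and a $C^1$ function $\psi:\mathbb R\to[0,1]$ with bounded derivative. Let $h>0$ be so small that $\operatorname{supp}\chi\subset(0,T-h)\times\Omega$. Extending by zero in time, set
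$$
a^\varepsilon=\chi\,\psi(v^\varepsilon),\qquad a_h^\varepsilon(t)=\frac1h\int_0^ha^\varepsilon(t-s)\,ds .
$$
By (5), $\nabla a^\varepsilon$ is bounded in $L^2(Q)$. Take $\zeta=a^\varepsilon(t)$ in (6), integrate over $t\in(0,T-h)$, and average over $s\in(0,h)$. This gives
$$
\int_Qb^\varepsilon a_h^\varepsilon\le\int_Qb^\varepsilon a^\varepsilon+C\sqrt h, \tag{7}
$$
with $C$ independent of $h$.

By (5), we may replace $v^\varepsilon$ by $F(u^\varepsilon)$ when taking weak limits. Thus, weakly in $L^2(Q)$,
$$
b^\varepsilon\rightharpoonup\langle\eta_\tau\rangle,\qquad 
a^\varepsilon\rightharpoonup a:=\chi\langle\psi(F)\rangle,\qquad 
b^\varepsilon a^\varepsilon\rightharpoonup\chi\langle\eta_\tau\,\psi(F)\rangle .
$$
For fixed $h$, the sequence $a^\varepsilon_h$ is bounded in $H^1_0(Q)$, because $\partial_ta_h^\varepsilon=(a^\varepsilon(t)-a^\varepsilon(t-h))/h$. By Rellich's theorem it converges strongly in $L^2(Q)$ to the corresponding time average $a_h$ of $a$. Also $a_h\to a$ in $L^2(Q)$ as $h\to0$. Letting $\varepsilon\to0$ and then $h\to0$ in (7), we obtain
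$$
\int_Q\chi\,\langle\eta_\tau\rangle\langle\psi(F)\rangle\le\int_Q\chi\,\langle\eta_\tau\,\psi(F)\rangle .
$$
Replacing $\psi$ by $1-\psi$ gives the opposite inequality. Therefore
$$
\langle\eta_\tau\,\psi(F)\rangle=\langle\eta_\tau\rangle\langle\psi(F)\rangle\quad\text{a.e. in }Q. \tag{8}
$$

This identity is linear in $\psi$ and involves only $\psi|_{[-L,L]}$, so it holds for each monomial. From now on, fix $(t,x)$ outside a single null set, so that (8) holds for all rational $\tau$ and all polynomials $\psi$.

### Step 3. Reading off the identities

Up to at most one point, $\{F>\tau\}=(S_1(\tau),S_2(\tau))\cup(S_3(\tau),\infty)$. So $\ell_\tau(u)$ takes the following values, where each $S_j$ is evaluated at $\tau$.

| | $u\in I_1$ | $u\in I_2$ | $u\in I_3$ |
|---|---|---|---|
| $F(u)\le\tau$ | $0$ | $S_2-S_1$ | $S_2-S_1$ |
| $F(u)>\tau$ | $u-S_1$ | $u-S_1$ | $u-S_3+S_2-S_1$ |

Write $\lambda\vee\tau=\max(\lambda,\tau)$. Since $u=S_i(F(u))$ on $I_i$, the table says that
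$$
\eta_\tau(u)=R_i(F(u)\vee\tau)-R_i(\tau)+\mathbf 1_{i\ne1}\,(S_2-S_1)(\tau)\qquad(u\in I_i).
$$
The left side of (8) therefore equals $\int H(\lambda,\tau)\psi(\lambda)\,d\nu(\lambda)$, where
$$
H(\lambda,\tau)=\sum_{i=1}^3g_i(\lambda)\big[R_i(\lambda\vee\tau)-R_i(\tau)\big]+\big(1-g_1(\lambda)\big)(S_2-S_1)(\tau). \tag{9}
$$
Polynomials are dense in $C([-L,L])$. So (8) gives a set $\Lambda$ with $\nu(\Lambda)=1$ on which $H(\lambda,\tau)=\langle\eta_\tau\rangle$ for all rational $\tau$. As $H$ is continuous in $\tau$,
$$
\textit{the function }H(\lambda,\cdot)\textit{ is the same for all }\lambda\in\Lambda. \tag{10}
$$

At $\tau\ne f_\pm$, the right derivative of $-H(\lambda,\cdot)$ is
$$
K(\lambda,\tau)=\mathbf 1_{\lambda>\tau}\sum_{i=1}^3g_i(\lambda)R_i'(\tau)+\big(1-g_1(\lambda)\big)(S_1'-S_2')(\tau).
$$
By (10), $K(\lambda,\tau)-\int K(\lambda',\tau)\,d\nu(\lambda')=0$ for $\lambda\in\Lambda$. Since $g_i\,d\nu=d\nu_i$, this is (2).

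The left derivative is the same expression with $\mathbf 1_{\lambda\ge\tau}$ in place of $\mathbf 1_{\lambda>\tau}$. Let $\lambda\in\Lambda\setminus\{f_\pm\}$. If $\nu(\{\lambda\})=1$, then (3) is trivial. Otherwise pick $\lambda'\in\Lambda$ with $\lambda'\ne\lambda$. The function $H(\lambda',\cdot)$ is differentiable at $\lambda$, so by (10) $H(\lambda,\cdot)$ is too. Its one-sided derivatives there differ by $\sum_ig_i(\lambda)R_i'(\lambda)$. This sum must vanish, which is (3). ∎

## 3. Supplement: the structure of the Young measure

Statement (10) also shows that the three branches can be given weights independent of $\lambda$. No differentiability of the $S_i$ is needed for this.

**Theorem 2.** *For a.e. $(t,x)$ there are numbers $p_1,p_2,p_3\ge0$ with sum $1$ such that*
$$\mu=\sum_{i=1}^3p_i\,(S_i)_\#\nu$$
*and $\sum_ip_iR_i$ is constant on the convex hull $J$ of $\operatorname{supp}\nu$. If $\nu$ is not a Dirac mass, then $J\subset[f_-,f_+]$ and $p_2>0$.*

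*Proof.* By the definition of the $g_i$, we have $\mu=\int\sum_ig_i(\lambda)\delta_{S_i(\lambda)}\,d\nu(\lambda)$. This settles the case of a Dirac mass, so assume that $\nu$ is not one. Shrink $\Lambda$ by a null set so that $\Lambda\subset\operatorname{supp}\nu$ and $g_i=0$ on $\Lambda\setminus F(I_i)$.

With $m(\lambda)=\sum_ig_i(\lambda)R_i(\lambda)$, formula (9) reads
$$
H(\lambda,\tau)=
\begin{cases}
(1-g_1(\lambda))\,(S_2-S_1)(\tau),&\tau\ge\lambda,\\[2pt]
m(\lambda)-R_1(\tau)-g_3(\lambda)\,(S_3-S_2)(\tau),&\tau\le\lambda .
\end{cases}
$$
Apply (10) to any pair $\lambda<\lambda'$ in $\Lambda$. Taking $\tau\le\min(\lambda,f_-)$ shows that $m$ is constant on $\Lambda$. Taking $\tau\in[\lambda,\lambda']$ gives
$$
g_1(\lambda)R_1(\tau)+\big(1-g_1(\lambda)-g_3(\lambda')\big)R_2(\tau)+g_3(\lambda')R_3(\tau)=m. \tag{11}
$$
If $\lambda<f_-$, then $g_1(\lambda)=1$. For $\tau$ near $\lambda$ the left side of (11) is then the strictly increasing function $R_1$, which is impossible. Likewise, if $\lambda'>f_+$, the left side equals $R_3$ near $\lambda'$. Hence $f_-\le\lambda<\lambda'\le f_+$.

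Since $S_2>S_1$ below $f_+$, taking $\tau=\lambda'$ in (10) shows that $g_1$ equals a constant $p_1$ on $\Lambda\setminus\{f_+\}$. Since $S_3>S_2$ above $f_-$, taking $\tau=\lambda$ shows that $g_3$ equals a constant $p_3$ on $\Lambda\setminus\{f_-\}$.

Put $p_2=1-p_1-p_3$. By (11) and continuity, $\sum_ip_iR_i=m$ on $J$. If $p_2\le0$, this sum would be strictly increasing on $[f_-,f_+]$. So $p_2>0$.

Finally, $\sum_ig_i(\lambda)\delta_{S_i(\lambda)}=\sum_ip_i\delta_{S_i(\lambda)}$ for every $\lambda\in\Lambda$. This is clear for $\lambda\ne f_\pm$. At $f_-$ it follows from $g_1=p_1$ and $S_2=S_3$. At $f_+$ it follows from $g_3=p_3$ and $S_1=S_2$. ∎

**Corollary 3.** *Suppose that no convex combination of $R_1,R_2,R_3$ is constant on a nontrivial subinterval of $(f_-,f_+)$. Then, along the given sequence, $v^\varepsilon$ converges in $L^2(Q)$ to some $v$, and $\mu=\sum_ip_i\delta_{S_i(v)}$.*

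*Proof.* By Theorem 2, $\nu=\delta_{v(t,x)}$ a.e. Thus $F(u^\varepsilon)\rightharpoonup v$ and $F(u^\varepsilon)^2\rightharpoonup v^2$, so $F(u^\varepsilon)\to v$ in $L^2(Q)$. Now use (5). ∎

The hypothesis follows from the nondegeneracy condition of [PS] and [S, Theorem 2], which says that $\sum_ic_iR_i'=0$ on an interval forces $\sum_ic_i=0$. It also holds if $\kappa=1$ and $S_2'>-1$ on $(f_-,f_+)$, because every $R_i$ is then strictly increasing there. This gives [S, Theorem 4] without its assumption that $S_1'\not\equiv S_3'$. Conditions of this kind are familiar from long-time asymptotics [AB, NP, BS], where convergence can fail without them [PP].

**Remark (no mass in the unstable phase).** Suppose that $\mu(I_2)=0$. By Theorem 2, either $\nu$ is a Dirac mass, or $\operatorname{supp}\nu=\{f_-,f_+\}$ and $\mu$ has atoms at both $\alpha_+$ and $\beta_-$. So $v^\varepsilon$ converges strongly if, in addition, $\mu$ gives no mass to one of these two points, for a.e. $(t,x)$.

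Theorem 3 of [S] claims more: through Lemma 4.1 there, it uses (2) to exclude the second case whenever $S_1'\not\equiv S_3'$ on $(f_-,f_+)$. The proof of that lemma replaces $g_i(f_+)$ by $g_i(f_-)$ in the equation for $\lambda=f_-$, and the identities do not in fact exclude this case. Take $S_1'=1$, $S_2'=-1-2\kappa$, $S_3'=2$ on $(f_-,f_+)$, and
$$\mu=\tfrac14\delta_{S_1(f_-)}+\tfrac14\delta_{\beta_-}+\tfrac12\delta_{\alpha_+}.$$
Then $K(f_-,\tau)=K(f_+,\tau)$ for all $\tau\ne f_\pm$, so (2) holds and (3) is vacuous. Yet $\nu=\frac12(\delta_{f_-}+\delta_{f_+})$. I do not claim that solutions of (1) generate this measure, and I leave that endpoint case undecided. It has no bearing on Theorem 1.

## References

[AB] G. Andrews, J. M. Ball, *Asymptotic behaviour and changes of phase in one-dimensional nonlinear viscoelasticity*, J. Differential Equations 44 (1982), 306–341.

[AL] H. W. Alt, S. Luckhaus, *Quasilinear elliptic-parabolic differential equations*, Math. Z. 183 (1983), 311–341.

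[BS] J. M. Ball, Y. Şengül, *Quasistatic nonlinear viscoelasticity and gradient flows*, arXiv:1401.2715.

[K] S. N. Kruzhkov, *First order quasilinear equations in several independent variables*, Math. USSR-Sb. 10 (1970), 217–243.

[M] A. Moussa, *Some variants of the classical Aubin–Lions lemma*, J. Evol. Equ. 16 (2016), 65–93; arXiv:1401.7231.

[NP] A. Novick-Cohen, R. L. Pego, *Stable patterns in a viscous diffusion equation*, Trans. Amer. Math. Soc. 324 (1991), 331–351.

[P] P. I. Plotnikov, *Passage to the limit with respect to viscosity in an equation with a variable direction of parabolicity*, Differential Equations 30 (1994), 614–622.

[PP] S. Park, R. L. Pego, *Convergence and non-convergence in a nonlocal gradient flow*, arXiv:2308.04281.

[PS] B. Perthame, J. Skrzeczkowski, *Fast reaction limit with nonmonotone reaction function*, arXiv:2008.11086.

[S] J. Skrzeczkowski, *Fast reaction limit and forward-backward diffusion: a Radon–Nikodym approach*, C. R. Math. 360 (2022), 189–203; arXiv:2105.11218. Numbering and comments refer to the arXiv version of May 2021.
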